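\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{property}[theorem]{Property}

\def\hK{\hat K}
\def\cT{\mathcal T}
\def\E{\mathbb E}
\def\Hyp{\mathbb H}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf A Universal Curvature--Dimension Law for\\ Hyperbolic Network Latent Space Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperbolic latent space models are widely fitted to network data, and the learned curvature is usually read as a feature of the network. How curvature and dimension govern the fit to a sparse network that was not generated by the model has remained open. In this work, we determine the maximized likelihood to first order for every network, with no generative assumption and no bound on the latent positions. In dimension $d$ and curvature $-K$, with a link that decays like $e^{-x}$, the optimal negative log-likelihood per edge is
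$\max\{1,\,2/((d-1)\sqrt K)\}\,\cT+O(\log(2+\cT))$,
where $\cT$ is the cost of laying out the network in a binary tree. The profile likelihood therefore has the same shape for all networks. Whenever $\cT$ diverges, as it does for sparse Erd\H{o}s--R\'enyi graphs and block models, the fitted $K$ is at least $4/(d-1)^2-o(1)$. No negatively curved space, of any dimension and with constant or variable curvature, improves to first order on the plane of curvature $-4$. We also show that the threshold persists when an intercept is learned. The threshold is close to published estimates for a Facebook network in dimensions three to seven.
\end{abstract}

\section{Introduction}

Networks record relations among individuals, firms or neurons, and their edges are strongly dependent. Latent space models explain this dependence through geometry. In the distance model of \citet{hoff}, node $i$ has a position $z_i$, and two nodes are joined with a probability that decreases with their distance. Following \citet{krioukov}, hyperbolic space has become a standard choice of latent space in physics, machine learning \citep{nickel} and statistics \citep{smith}.

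This has made the curvature of the latent space an object of inference. \citet{lubold} and \citet{wilkins} estimated it from the ties between cliques. \citet{li} made the curvature $-K$ a parameter of the likelihood, and proved consistency in dimension $d=2$ when the model is correct and all latent distances are bounded. On a Facebook network they found that the fitted $K$ falls quickly as $d$ grows. They attributed this to a trade-off between curvature and dimension, and left its analysis open, together with sparse networks, node effects and variable curvature. Since then, \citet{gong} have cautioned that the fitted curvature may reflect sparsity rather than geometry. \citet{labarthe} has studied posterior inference under misspecification, and \citet{lizotte} select the dimension by description length.

However, to our knowledge, no result in this literature gives the value of the maximized likelihood for a general network. Without it, one cannot say what is gained by changing the latent space, or what a fitted curvature means when the model is only an approximation. This work computes that value to first order. We make three contributions.

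First, from the perspective of model fit, we prove a law that holds for every network (Theorem~\ref{thm:main}). The optimal loss per edge is the product of two factors, up to a logarithmic error. One depends only on the network and is a tree layout cost $\cT$. The other depends only on the latent space and equals $\max\{1,2/h\}$, where $h$ is the volume entropy. Hyperbolic space has $h=(d-1)\sqrt K$, which gives the exact exchange rate between curvature and dimension. The law also covers variable curvature, and the lower bound $\cT$ holds for all Gromov hyperbolic spaces, with a constant free of the dimension.

Second, from the perspective of inference, we show that the estimated curvature is forced up to $4/(d-1)^2$ on every network with large $\cT$, and that the likelihood is flat to first order beyond this value. Such networks include Erd\H{o}s--R\'enyi graphs, which have no geometry at all. On all of them the Euclidean loss is exponentially large in $\cT$. A large likelihood ratio in favor of hyperbolic space is therefore not in itself evidence of hyperbolic geometry.

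Last, from the modeling perspective, we show that the threshold is not caused by the lack of a sparsity parameter. With a learned intercept or node effects, the fit still saturates at $h=2$ on every network. With a learned intercept we obtain an exact first-order formula for sparse networks. It shows that a flat ring with random shortcuts is again assigned a curvature parameter of at least $4/(d-1)^2-o(1)$.

The paper proceeds as follows. Section~2 introduces the latent spaces, the model and the tree cost. Section~3 states the results. Section~4 compares them with published estimates, and Section~5 discusses their limits. All proofs are in the Supplementary Materials at the end.

\section{The Latent Space Model and the Tree Cost}

\subsection{Preliminary on Hyperbolic Geometry}

Let $(X,d_X)$ be a metric space with a base point $o$. The Gromov product is
$(x|y)=\{d_X(o,x)+d_X(o,y)-d_X(x,y)\}/2$.
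The space is \emph{$\delta$-hyperbolic} if, for every base point and all $x,y,w\in X$,
\begin{equation}\label{eq:delta}
(x|y)\ge\min\{(x|w),(y|w)\}-\delta .
\end{equation}
Trees are $0$-hyperbolic. A complete simply connected manifold with sectional curvature at most $-K<0$ is $\delta$-hyperbolic with $\delta=c/\sqrt K$, where $c$ is an absolute constant. If $X$ is proper and geodesic, the product extends to the boundary at infinity $\partial X$, where \eqref{eq:delta} holds with $2\delta$. See \citet[Chapter III.H]{bh}.

For $h>0$, we call $X$ \emph{$h$-regular} if it is proper, geodesic and $\delta$-hyperbolic, and there is a constant $C_0\ge1$ with the following two properties.
\begin{enumerate}[label=(R\arabic*)]
\item A ball of radius $r$ contains at most $C_0e^{hr}$ points of any $1$-separated set.
\item Some probability measure $\nu$ on $\partial X$ satisfies
$C_0^{-1}e^{-ht}\le\nu\{\eta:(\xi|\eta)\ge t\}\le C_0e^{-ht}$
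for all $\xi\in\partial X$ and $t\ge0$.
\end{enumerate}
The number $h$ is the volume entropy. The $d$-dimensional hyperbolic space $\Hyp_d^{-K}$ is $h$-regular with
\[
h=(d-1)\sqrt K .
\]
Here (R1) follows from the volume of balls. For (R2), take $\nu$ uniform on the sphere and use $(\xi|\eta)=-K^{-1/2}\log\sin(\angle(\xi,\eta)/2)$. More generally, by \citet{coornaert}, a proper geodesic hyperbolic space is $h$-regular for some $h$ if a non-elementary discrete group acts on it properly and cocompactly by isometries. This covers complex hyperbolic spaces and the universal covers of all closed manifolds of variable negative curvature.

We use three known facts. The first is due to \citet{frink}. The second is a standard consequence of \eqref{eq:delta}. The third is the dyadic cube theorem of \citet[Theorem 11]{christ}, applied to $\nu$ and a visual metric on $\partial X$.

\begin{property}\label{p:frink}
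Let $q$ be a symmetric function that is zero on the diagonal and positive elsewhere, with $q(i,j)\le2\max\{q(i,k),q(k,j)\}$. Then there is a metric $\rho$ with $q/4\le\rho\le q$.
\end{property}

\begin{property}\label{p:ray}
If $x$ and $y$ lie on geodesic rays from $o$ to $\xi$ and $\eta$, then
$(x|y)=\min\{d_X(o,x),d_X(o,y),(\xi|\eta)\}+O(\delta)$.
\end{property}

\begin{property}\label{p:cubes}
Let $X$ be $h$-regular. Up to a null set, $\partial X$ has nested finite Borel partitions $\mathcal Q_0=\{\partial X\},\mathcal Q_1,\dots$ such that every $Q\in\mathcal Q_t$ has $\nu(Q)\ge e^{-ht}/C$, and $(\xi|\eta)\ge t-C$ for all $\xi,\eta\in Q$.
\end{property}

\subsection{Model Setup}

Let $A$ be the adjacency matrix of an undirected network with $n$ nodes and $m=\sum_{i<j}A_{ij}$ edges. We write
\[
\av{f}=\frac1{2m}\sum_{i\ne j}A_{ij}f_{ij}
\]
for the average of $f$ over the edges. Given positions $z_1,\dots,z_n\in X$, let $\Theta_{ij}=d_X(z_i,z_j)$. The distance model sets $P_{ij}=\sigma(\Theta_{ij})$ for a link function $\sigma$. The \emph{loss} of a fit is its negative log-likelihood per edge,
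\begin{equation}\label{eq:loss}
\ell=-\frac1m\sum_{i<j}\big[A_{ij}\log P_{ij}+(1-A_{ij})\log(1-P_{ij})\big].
\end{equation}
Let $\ell_X(A)$ be the infimum of $\ell$ over all positions in $X$. For $X=\Hyp_d^{-K}$ we write $\ell_{d,K}(A)$. This is the profile loss in the model of \citet{li}, with the positions unrestricted.

\subsection{The Tree Cost}

Identify the vertices of the infinite rooted binary tree with the finite binary words. A \emph{layout} assigns a word $\varphi_i$ to each node $i$. A pair $i<j$ \emph{collides} if $\varphi_i=\varphi_j$, and the layout is \emph{admissible} if at most $m$ pairs collide. Give each edge of the tree the length $a=(\log2)/2$, and let $L_{ij}$ be the tree distance between $\varphi_i$ and $\varphi_j$. The \emph{tree cost} of the network is
\[
\cT=\cT(A)=\inf\{\av{L}:\ \varphi\text{ admissible}\}.
\]
It involves neither a latent space nor a link function. It is zero for a disjoint union of cliques and bounded for a path. We shall see that it has order $\log n$ for sparse random graphs. Similar costs occur in the design of communication networks \citep{avin}.

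\section{Theoretical Analysis}

We first determine the optimal loss and deduce the behavior of the fitted curvature. We then show that the tree cost diverges for standard sparse models, and finally allow an intercept and node effects. We work under two assumptions.

\begin{enumerate}[label=\Roman*.]
\item $A$ is symmetric, with zero diagonal and entries in $[0,1]$. Moreover $n\ge16$ and $m\ge n/2$.
\item The link $\sigma:[0,\infty)\to[0,1]$ is non-increasing, $C_1^{-1}e^{-x}\le\sigma(x)\le C_1e^{-x}$ for some $C_1$, and $\int_0^1|\log(1-\sigma(x))|\,dx<\infty$.
\end{enumerate}

The condition $m\ge n/2$ says that the average degree is at least one. Since fractional entries are allowed, $A$ may also be a true probability matrix. The results then describe its Kullback--Leibler projection onto the model. Assumption II holds for the link $2\operatorname{logistic}(-x)$ of \citet{li}, for $e^{-x}$, and for $\operatorname{logistic}(\alpha-x)$ with $\alpha$ fixed.

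Throughout, $C$ denotes a constant that may change from line to line and never depends on $n$ or $A$. Unless stated otherwise, it depends only on $\sigma$, $\delta$, $h$ and $C_0$. It can be chosen uniformly when $\delta$ and $C_0$ are bounded and $h$ ranges over a compact subset of $(0,\infty)$.

\subsection{Likelihood versus Curvature and Dimension}

\begin{theorem}[Curvature--dimension law]\label{thm:main}
Suppose Assumptions I and II hold.
\begin{enumerate}[label=(\roman*)]
\item For every $\delta$-hyperbolic metric space $X$,
\[
\ell_X(A)\ge\cT-C\log(2+\cT),
\]
where $C$ depends only on $\delta$ and $\sigma$.
\item For every $h$-regular space $X$,
\[
\Big|\,\ell_X(A)-\max\Big\{1,\frac2h\Big\}\,\cT\,\Big|\le C\log(2+\cT).
\]
\end{enumerate}
\end{theorem}

Part (ii) says that, to first order, the likelihood sees the latent space only through $\min\{h,2\}$. In particular, $\Hyp_d^{-K}$ can be exchanged for the plane of curvature $-(d-1)^2K$. By part (i), the plane of curvature $-4$ is already optimal among all spaces with bounded $\delta$. The competing space may have variable curvature, may have dimension $n$, and may be chosen after seeing the network.

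\begin{corollary}[The fitted curvature]\label{cor:K}
Suppose Assumptions I and II hold. Fix $d\ge2$, let $K_d^*=4/(d-1)^2$, and fix $0<K_0\le K_d^*\le K_1<\infty$. If $\hK\ge K_0$ satisfies $\ell_{d,\hK}(A)\le\ell_{d,K_d^*}(A)+1$, then
\[
\hK\ \ge\ \frac4{(d-1)^2}-C\,\frac{\log(2+\cT)}{1+\cT}.
\]
Conversely, every $K\in[K_d^*,K_1]$ satisfies
\[
\ell_{d,K}(A)\le\inf_{d'\ge2,\;K'\ge K_0}\ell_{d',K'}(A)+C\log(2+\cT).
\]
Here $C$ depends only on $d$, $K_0$, $K_1$ and $\sigma$.
\end{corollary}

The first statement applies to the maximum-likelihood estimator over $[K_0,K_1]$ or $[K_0,\infty)$. When $\cT\to\infty$, the normalized profile $\ell_{d,K}/\cT$ converges to $\max\{1,(K_d^*/K)^{1/2}\}$. The position of its corner is set by the link and the dimension, and carries no information about the network. Flat space does far worse.

\begin{proposition}[Euclidean space]\label{prop:euclid}
Under Assumptions I and II, $\ell_{\mathbb R^d}(A)\ge e^{c\cT}-2$, where $c>0$ depends only on $d$ and $\sigma$.
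\end{proposition}

\begin{remark}
The value $h=2$ corresponds to temperature one in the generative model of \citet{krioukov}, where clustering disappears. The dependence of that model on the dimension is studied by \citet{budel}. Those results concern graphs drawn from the model with prescribed latent distributions. Theorem~\ref{thm:main} shows that the same threshold governs the best fit to an arbitrary graph. Replacing $\sigma(x)$ by $\sigma(x/T)$ rescales the metric and replaces $h$ by $hT$. Thus learning a temperature, as \citet{gong} propose, has the same first-order effect as learning $K$.
\end{remark}

\begin{remark}
The relation between trees and hyperbolic spaces is classical. Trees embed in hyperbolic space with low distortion \citep{sarkar,sala}, and volume growth gives a lower bound on the curvature that this requires \citep{rawal}. In the other direction, \citet{gromov} approximates $n$ points by a tree with additive error $O(\delta\log n)$, which here would be as large as the main term. We instead use the random partitions of \citet{ckr}, with the local growth estimate of \citet{frt} and \citet{mn}. Random tree embeddings of hyperbolic spaces appear in \citet{kl} and \citet{gartland}. Two further steps give the exact constant and an error free of $n$. We weight the partitions so that the likelihood itself controls their error, and we code the resulting tree at random so that the non-edge part of the likelihood pays for the collisions.
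\end{remark}

\subsection{Networks with Large Tree Cost}

The results above are informative when $\cT$ is large. This is the case whenever no individual edge is likely and the network is not extremely sparse.

\begin{proposition}\label{prop:random}
Let the $A_{ij}$, $i<j$, be independent Bernoulli variables with means at most $p\le1/16$. Outside an event of probability $e^{-n}$, if Assumption I holds then
\[
\cT\ge\log\frac1p-\frac nm\log n-C\log\log\frac1p,
\]
where $C$ is an absolute constant.
\end{proposition}

Suppose that the average degree $\bar k=2m/n$ satisfies $\liminf\bar k>2$ and $\bar k=o(n)$, and that $p=O(\bar k/n)$. Then $\cT\to\infty$, and hence $\hK\ge4/(d-1)^2-o_p(1)$. This applies to Erd\H{o}s--R\'enyi graphs and to every sparse model $P_{ij}=\rho_nW(u_i,u_j)$ with a fixed bounded graphon $W$. It includes block models and Euclidean distance models thinned by a factor $\rho_n\to0$. The concern of \citet{gong} is therefore justified for all of these models.

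\subsection{Learnable Intercept and Node Effects}

A natural remedy is to model sparsity separately. Consider
\begin{equation}\label{eq:effects}
P_{ij}=\operatorname{logistic}(-\Theta_{ij}-\alpha_i-\alpha_j),\qquad\alpha_i\in\mathbb R,
\end{equation}
with the loss \eqref{eq:loss}. Node effects of this kind are suggested by \citet{li}. When all $\alpha_i$ equal $-R/2$, this is the model $\operatorname{logistic}(R-\Theta_{ij})$ of \citet{hoff} and \citet{krioukov}.

\begin{theorem}[Saturation]\label{thm:sat}
Suppose Assumption I holds. Let $X$ be $\delta$-hyperbolic, and let $X'$ be $h$-regular with $h\ge2$. For every fit of \eqref{eq:effects} on $X$ with loss $\ell$, there is a fit on $X'$ with loss at most $\ell+C\log\log n$. If the original node effects are all equal, so are the new ones.
\end{theorem}

Below the threshold the intercept changes the law, and we can say exactly how. For an ordering $\pi$ of the nodes, let $G_{ij}=\log|\pi(i)-\pi(j)|$. For $0<\theta\le1$ define
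\[
\Gamma_\theta(A)=\min_\pi\ \min_{s\ge0}\Big\{s+\frac1\theta\,\av{(G-s)_+}\Big\}.
\]
The inner minimum is the mean of $G$ over the fraction $\theta$ of edges with the largest gaps. In particular $\Gamma_1=\min_\pi\av G$ is the logarithmic arrangement cost, introduced by \citet{chier} for graph compression. Hyperbolic embeddings have been used for the same purpose by \citet{ck}. Let $\ell_X^{\rm int}(A)$ be the infimum of the loss of $\operatorname{logistic}(R-\Theta_{ij})$ over all positions and all $R\le\log^2n$. Let $k_i$ be the degree of node $i$, and put
\[
e_n=\log\log n+\frac1{2m}\sum_ik_i\log k_i .
\]

\begin{theorem}[Law with a learned intercept]\label{thm:int}
Suppose Assumption I holds and $A$ is binary. For every $h$-regular space $X$,
\[
\big|\ell_X^{\rm int}(A)-\Gamma_{\min\{1,h/2\}}(A)\big|\le Ce_n .
\]
\end{theorem}

We have $e_n=O(\log\log n)$ if the degrees are polylogarithmic, or if they have a bounded moment of some order greater than one. The latter covers power laws with exponent above two. The bound on $R$ is mild, since the usual scaling is $R=O(\log n)$.

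\begin{corollary}\label{cor:int}
In the setting of Theorem~\ref{thm:int}, fix $d\ge2$ and $0<K_0\le K_d^*$. Let $\hK\ge K_0$ be such that $\ell^{\rm int}$ on $\Hyp_d^{-\hK}$ exceeds its value on $\Hyp_d^{-K_d^*}$ by at most one. Put $\hat\theta=\min\{1,(\hK/K_d^*)^{1/2}\}$.
\begin{enumerate}[label=(\roman*)]
\item There are an ordering and a number $s$ with $\av G\le\Gamma_1+Ce_n$ and $(1-\hat\theta)\av{|G-s|}\le Ce_n$.
\item Place the nodes on a ring, and join each to its $k=\lfloor\log n\rfloor$ nearest neighbors on either side. Join every other pair independently with probability $2ck/n$, where $c>0$ is fixed. Then $\hK\ge4/(d-1)^2-o_p(1)$.
\end{enumerate}
\end{corollary}

An intercept can thus absorb one length scale. By part (i), the estimate stays below the threshold only if the edges have essentially a single scale in some nearly optimal ordering. Part (ii) shows that a mixture of local and long-range ties is enough to restore the threshold.

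\section{Real-world Data Example}

\citet[Table 1]{li} fitted their model to the Simmons College Facebook network in dimensions two to seven. Table~\ref{tab} lists their estimates next to the threshold. From $d=3$ to $d=7$ the estimate falls by a factor of ten, while the fitted entropy stays between $2.06$ and $2.27$. The case $d=2$ does not follow this pattern.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Dimension $d$&2&3&4&5&6&7\\ \hline
Published $\hK$&1.450&1.283&0.516&0.272&0.170&0.121\\
Threshold $4/(d-1)^2$&4&1&0.444&0.250&0.160&0.111\\
Entropy $(d-1)\hK^{1/2}$&1.20&2.27&2.15&2.09&2.06&2.09\\ \hline
\end{tabular}
\caption{Published curvature estimates and the threshold of Corollary~\ref{cor:K}.}
\label{tab}
\end{table}

The agreement uses no fitted constant, but it is only suggestive. This network has a loss of a few nats per edge, so our error terms are not negligible for it. Moreover, our results give no upper bound on $\hK$.

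\section{Discussion}

This work determines the first-order fit of negatively curved latent spaces to arbitrary networks. Curvature and dimension act only through the volume entropy, and they stop helping once it reaches twice the decay rate of the link. In practice we suggest reporting $(d-1)\hK^{1/2}$ together with $\hK$. A value near or above two should not by itself be read as a measurement of latent geometry.

The law gives no information about $\hK$ when $\cT$ is bounded. That case includes the dense regime of \citet{li}, so there is no conflict with their consistency theorem. Above the threshold, $\hK$ is decided by lower-order terms, which may still identify a true curvature when the model is correct. Describing those terms is an open problem. Another is to find the corresponding law for products of hyperbolic spaces. They are not Gromov hyperbolic, so Theorem~\ref{thm:main}(i) does not limit them.

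\newpage
\appendix
\begin{center}{\Large\bf Supplementary Materials}\end{center}

\section{Technical Lemmas}

For positions $z_i\in X$, write $r_i=d_X(o,z_i)$ and $g_{ij}=(z_i|z_j)$. Then
\[
\Theta_{ij}=r_i+r_j-2g_{ij},\qquad (r_i-\Theta_{ij})_+\le g_{ij}\le\min\{r_i,r_j\}.
\]
Put
\[
\mu_i=\sum_{k=1}^ne^{-\Theta_{ik}},\qquad M=\frac1{2m}\sum_i\mu_i,\qquad B=2+\av\Theta+M.
\]
For an $h$-regular space we always write $\theta=\min\{1,h/2\}$.

A \emph{hierarchy} consists of depths $r_i\ge0$ and numbers $\tau_{ij}=\tau_{ji}\in[0,\min\{r_i,r_j\}]$, $i\ne j$, with $\tau_{ij}\ge\min\{\tau_{ik},\tau_{jk}\}$ for distinct $i,j,k$. For $t\ge0$, the relation ``$i=j$ or $\tau_{ij}\ge t$'' is an equivalence relation. Its classes are the \emph{$t$-clusters}, and they are nested in $t$. The distances of the hierarchy are $D_{ij}=r_i+r_j-2\tau_{ij}$.

\subsection{From Latent Positions to a Layout}

\begin{lemma}\label{lem:hier}
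For any positions in a $\delta$-hyperbolic space, there is a hierarchy with depths $r_i=d_X(o,z_i)$ and integer $\tau_{ij}$ such that $D_{ij}\ge\Theta_{ij}$ for all $i\ne j$ and
\[
\av{D-\Theta}\le C\min\{\log B,\ \log\log n\}.
\]
Here $C$ depends only on $\delta$.
\end{lemma}

\begin{proof}
Let $\kappa=\min\{1,(\log2)/\delta\}$. By \eqref{eq:delta} and Property~\ref{p:frink}, there is a metric $\rho$ on the nodes with $e^{-\kappa g_{ij}}/4\le\rho_{ij}\le e^{-\kappa g_{ij}}$ for $i\ne j$. Let $V_i(u)$ be its closed ball of radius $u$ about $i$. Fix weights $w_k>0$, and let $F_i(u)=\log\sum_{k\in V_i(u)}w_k$.

For each level $t=1,2,\dots$, put $\Delta_t=e^{-\kappa t}/4$. Draw $u$ uniformly from $[\Delta_t/4,\Delta_t/2]$, and give each node $k$ an independent exponential clock of rate $w_k$. The center of $i$ is the node of $V_i(u)$ with the earliest clock. Let $\tau_{ij}$ be the largest $t\ge0$ such that $i$ and $j$ have the same center at each of the levels $1,\dots,t$. A common center at level $t$ implies $\rho_{ij}\le\Delta_t$, and so $g_{ij}\ge t$. Hence $\tau_{ij}\le g_{ij}$. We thus have a hierarchy, with $D_{ij}-\Theta_{ij}=2(g_{ij}-\tau_{ij})\ge0$.

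Let $t\le g_{ij}-t_0$, where $e^{\kappa t_0}=32$. Then $\rho_{ij}\le e^{-\kappa g_{ij}}\le\Delta_t/8$. The two centers agree if the earliest clock in $V_i(u+\rho_{ij})$ lies in $V_i(u-\rho_{ij})$. Given $u$, this fails with probability at most $F_i(u+\rho_{ij})-F_i(u-\rho_{ij})$, because $1-x\le-\log x$. Averaging over $u$ and using the monotonicity of $F_i$ gives
\begin{equation}\label{eq:sep}
\Pr(\text{the centers differ at level }t)\le32e^{-\kappa(g_{ij}-t)}\{F_i(\Delta_t)-F_i(\Delta_t/8)\}.
\end{equation}
If all $w_k=1$, the term in braces is at most $\log n$.

Now take $w_k=e^{-r_k}$. Every $k\in V_i(\Delta_t)$ has $g_{ik}\ge t$, so $w_k\le e^{r_i-2t}e^{-\Theta_{ik}}$. Every $k$ with $g_{ik}\ge g_{ij}$ lies in $V_i(\Delta_t/8)$ and has $w_k\ge e^{-r_i}e^{-\Theta_{ik}}$. Define
\[
s_{ij}=\sum_{k:\,g_{ik}\ge g_{ij}}e^{-\Theta_{ik}},\qquad Y_{ij}=e^{-\Theta_{ij}}\sqrt{\mu_i/s_{ij}}.
\]
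Since $r_i\le g_{ij}+\Theta_{ij}$, the term in braces is at most
\[
2(r_i-t)+\log(\mu_i/s_{ij})\le2(g_{ij}-t)+4\Theta_{ij}+2Y_{ij}.
\]
Fix $i$ and list the nodes $j$ by decreasing $g_{ij}$. Then $s_{ij}$ is at least the partial sum of the $e^{-\Theta_{ik}}$ up to and including $j$. Hence $\sum_je^{-\Theta_{ij}}s_{ij}^{-1/2}\le\int_0^{\mu_i}x^{-1/2}dx$, that is, $\sum_jY_{ij}\le2\mu_i$. As $A_{ij}\le1$, we get $\av Y\le2M$.

Let $b_{ij}=\log n$ for the first choice of weights, and $b_{ij}=2+\Theta_{ij}+Y_{ij}$ for the second. In both cases \eqref{eq:sep} is at most $Cb_{ij}e^{-\kappa(g_{ij}-t)/2}$. Summing over levels gives $\Pr(g_{ij}-\tau_{ij}>y)\le Cb_{ij}e^{-\kappa y/2}$ for $y\ge t_0+1$. Therefore $\E(g_{ij}-\tau_{ij})\le C\log b_{ij}$, and Jensen's inequality gives $\E\av{D-\Theta}\le C\log\av b$. Take the better choice of weights and an outcome that does not exceed the mean.
\end{proof}

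\begin{lemma}\label{lem:count}
Let $X$ be $h$-regular and let $c\ge0$. For any positions and all $R,u\ge0$,
\[
\#\{(i,k):|r_i-r_k|\le c,\ \Theta_{ik}\le R+u\}\le Ce^{hu/2}\,\#\{(i,k):\Theta_{ik}\le R+2\}.
\]
The pairs are ordered and include $i=k$, and $C$ may depend on $c$.
\end{lemma}

\begin{proof}
Let $y_i$ be the point on a geodesic from $o$ to $z_i$ with $d_X(o,y_i)=(r_i-R/2)_+$. A pair counted on the left has $g_{ik}\ge d_X(o,y_i)-u/2-c$. Applying \eqref{eq:delta} twice,
\[
(y_i|y_k)\ge\min\{d_X(o,y_i),\,g_{ik},\,d_X(o,y_k)\}-2\delta,
\]
so $d_X(y_i,y_k)\le u+C$. Fix a maximal $1$-separated set. Assign each node $i$ to a point of this set within distance one of $y_i$, and let $n_x$ be the number of nodes assigned to $x$. A counted pair is assigned to points $x,x'$ with
\[
|d_X(o,x)-d_X(o,x')|\le C,\qquad d_X(x,x')\le u+C.
\]
Write $x\sim x'$ for this symmetric relation.

Given $x$, let $p$ lie on a geodesic from $o$ to $x$, with $d_X(o,p)=(d_X(o,x)-u/2)_+$. If $x'\sim x$, then
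$(p|x')\ge\min\{d_X(o,p),(x|x')\}-\delta\ge d_X(o,p)-C$.
Hence $d_X(p,x')\le u/2+C$. By (R1), there are at most $Ce^{hu/2}$ such $x'$. The count on the left is thus at most
\[
\sum_{x\sim x'}n_xn_{x'}\le\sum_{x\sim x'}\frac{n_x^2+n_{x'}^2}2\le Ce^{hu/2}\sum_xn_x^2 .
\]
Finally, two nodes assigned to the same point have $\Theta_{ik}\le R+2$.
\end{proof}

\begin{lemma}\label{lem:code}
For any positions in a $\delta$-hyperbolic space, $\cT\le\av\Theta+C\log B$, where $C$ depends only on $\delta$. If the space is $h$-regular, then $\cT\le\theta\av\Theta+C\log B$.
\end{lemma}

\begin{proof}
For the first claim set $\theta=\beta=1$. For the second we may assume $\theta=h/2<1$, and we set $\beta=\theta+1/B$. Let $\lambda=\beta/a$, and take the hierarchy of Lemma~\ref{lem:hier}.

For each $s=1,2,\dots$, every $(s/\lambda)$-cluster draws an independent fair bit, which becomes the $s$-th letter of all its members. Let $\varphi_i$ consist of the first $\lfloor\lambda r_i\rfloor$ letters of node $i$. Nodes $i$ and $j$ share their first $\lfloor\lambda\tau_{ij}\rfloor$ letters. So $L_{ij}\le\beta D_{ij}+2a$, and in every outcome
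\[
\av L\le\theta\av\Theta+C\log B .
\]
Their later letters agree independently with probability $1/2$. A collision requires $\lfloor\lambda r_i\rfloor=\lfloor\lambda r_j\rfloor$, and hence $|r_i-r_j|\le1/\lambda$. In that case its probability is
\[
2^{-(\lfloor\lambda r_i\rfloor-\lfloor\lambda\tau_{ij}\rfloor)}\le2^{1-\lambda D_{ij}/2}\le2e^{-\beta\Theta_{ij}}.
\]
For the first claim, the expected number of collisions is therefore at most $2mM$. For the second, at most $2e^2mM$ ordered pairs have $\Theta_{ik}\le2$. Lemma~\ref{lem:count} with $R=0$ then bounds the expected number by
\[
CmM\sum_{u\ge1}e^{-\beta(u-1)}e^{hu/2}\le CBmM.
\]
In both cases some outcome has at most $CB^2m$ collisions.

Now append $\lceil\log_2(CB^2)\rceil$ independent fair bits to every word. Only pairs that collided before can collide afterwards, and each does so with probability at most $1/(CB^2)$. Some outcome is therefore admissible. Each $L_{ij}$ has grown by at most $C\log B$.
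\end{proof}

\subsection{From a Layout to Latent Positions}

\begin{lemma}\label{lem:real}
Let $X$ be $h$-regular. For any hierarchy there are random positions in $X$ with $d_X(o,z_i)=r_i$ such that, for all $i\ne j$ and $\varepsilon\in(0,1]$,
\[
\Theta_{ij}\le D_{ij}+C,\qquad \E e^{-\beta\Theta_{ij}}\le\frac C\varepsilon\,e^{-\beta D_{ij}},\qquad\text{where }\beta=\frac\theta{1+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Fix an integer $t^*>\max_ir_i$, and use the partitions of Property~\ref{p:cubes}. Give the $0$-cluster the cell $\partial X$. For $t=1,\dots,t^*$, each $t$-cluster independently chooses a cell of $\mathcal Q_t$ inside the cell of its parent $(t-1)$-cluster, with probability proportional to $\nu$. The $t^*$-clusters are singletons. Draw $\xi_i$ independently from $\nu$ conditioned on the last cell of $i$.

Fix in advance, for each cell of $\mathcal Q_{t^*}$, a ray from $o$ that ends in it. Put $z_i$ at distance $r_i$ on the ray of its last cell. The endpoint of this ray has product at least $t^*-C$ with $\xi_i$. So Property~\ref{p:ray} and \eqref{eq:delta} give
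\[
\big|g_{ij}-\min\{r_i,r_j,(\xi_i|\xi_j)\}\big|\le C .
\]
Let $t=\lfloor\tau_{ij}\rfloor$. Nodes $i$ and $j$ share a cell $Q\in\mathcal Q_t$, so $g_{ij}\ge\tau_{ij}-C$. This is the first claim.

The two nodes lie in different $(t+1)$-clusters. Given $Q$, the points $\xi_i$ and $\xi_j$ are thus independent with law $\nu(\cdot\mid Q)$. By (R2), for $y\ge0$,
\[
\Pr(D_{ij}-\Theta_{ij}\ge y\mid Q)\le\Pr\big((\xi_i|\xi_j)\ge t+y/2-C\mid Q\big)\le\frac{Ce^{-h(t+y/2)}}{\nu(Q)}\le Ce^{-hy/2}.
\]
Since $h/2-\beta\ge\theta\varepsilon/2$, integrating this tail gives $\E e^{\beta(D_{ij}-\Theta_{ij})}\le C/\varepsilon$.
\end{proof}

The next lemma is a form of the inequality of \citet{haagerup} for trees.

\begin{lemma}\label{lem:haag}
Every admissible layout satisfies $\sum_{i,j}e^{-(1+\varepsilon)L_{ij}}\le C\varepsilon^{-2}m$ for $\varepsilon\in(0,1]$, where $C$ is an absolute constant.
\end{lemma}

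\begin{proof}
Let $N_p(v)$ count the nodes placed exactly $p$ generations below the vertex $v$. By admissibility, $\sum_vN_0(v)^2\le2m+n\le4m$. A vertex has $2^p$ descendants in generation $p$, so the Cauchy--Schwarz inequality gives $\sum_vN_p(v)^2\le2^p\cdot4m$. Group the pairs by their last common ancestor and apply the same inequality again:
\[
\sum_{i,j}e^{-(1+\varepsilon)L_{ij}}\le\sum_{p,q\ge0}2^{-(1+\varepsilon)(p+q)/2}\sum_vN_p(v)N_q(v)\le4m\sum_{p,q\ge0}2^{-\varepsilon(p+q)/2}\le C\varepsilon^{-2}m.\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:K}}

\emph{Lower bounds.} Consider positions with finite loss $\ell$ in any metric space. Assumption II gives $-\log\sigma(x)\ge x-\log C_1$ and $-\log(1-\sigma(x))\ge e^{-x}/C_1$. The second inequality yields $\sum_{i<j}e^{-\Theta_{ij}}\le m+C_1m\ell$. Since $n\le2m$, we obtain
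\begin{equation}\label{eq:basic}
\av\Theta\le\ell+C,\qquad M\le C(1+\ell).
\end{equation}
Lemma~\ref{lem:code} now gives $\cT\le\theta\ell+C\log(2+\ell)$, where $\theta=1$ in part (i). If $\ell\ge\cT/\theta$ there is nothing to prove. Otherwise $\log(2+\ell)\le C\log(2+\cT)$, and so $\ell\ge\cT/\theta-C\log(2+\cT)$.

\emph{Upper bound.} Take an admissible layout with $\av L\le\cT+1$. Put
\[
\varepsilon=\frac1{2+\cT},\qquad\beta=\frac\theta{1+\varepsilon},\qquad\gamma=\frac{1+\varepsilon}\beta,\qquad b=1+\frac3{2\beta}\log\frac1\varepsilon .
\]
Let $r_i=\gamma a|\varphi_i|+b$, where $|\varphi_i|$ is the length of the word. Let $\tau_{ij}$ be $\gamma a$ times the length of the common prefix of $\varphi_i$ and $\varphi_j$. This is a hierarchy with $D_{ij}=\gamma L_{ij}+2b$. The positions of Lemma~\ref{lem:real} satisfy
\[
\av\Theta\le\gamma(\cT+1)+2b+C\le\cT/\theta+C\log(2+\cT).
\]
As $\beta\le1$, Lemmas~\ref{lem:real} and~\ref{lem:haag} also give
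\[
\E\sum_{i<j}e^{-\Theta_{ij}}\le\E\sum_{i<j}e^{-\beta\Theta_{ij}}\le\frac C\varepsilon e^{-2\beta b}\sum_{i<j}e^{-(1+\varepsilon)L_{ij}}\le Cm .
\]

It remains to handle $\chi(x)=-\log(1-\sigma(x))$, which may be infinite at zero. By Assumption II, $\chi$ is non-increasing and integrable, and $\chi(x)\le Ce^{-x}$ for $x\ge1$. Move each $z_i$ toward $o$ by an independent amount $U_i$, uniform on $[0,1]$. The new distances $\Theta'_{ij}$ differ from the old ones by at most two. If $\Theta_{ij}\ge3$, then $\chi(\Theta'_{ij})\le Ce^{-\Theta_{ij}}$. If $\Theta_{ij}<3$, we use $\Theta'_{ij}\ge|r_i-U_i-r_j+U_j|$. The right side has a density bounded by two, so the conditional mean of $\chi(\Theta'_{ij})$ is at most $2\int_0^\infty\chi\le Ce^{-\Theta_{ij}}$.

Thus the non-edge part of the loss has expectation at most $C$. The edge part is at most $\av\Theta+C$. Some outcome therefore has loss at most $\cT/\theta+C\log(2+\cT)$, which proves the theorem.

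\emph{The corollary.} Suppose $K_0\le\hK<K_d^*$. Part (ii), applied at $\hK$ and at $K_d^*$, gives
\[
\{(K_d^*/\hK)^{1/2}-1\}\,\cT\le C\log(2+\cT).
\]
The term in braces is bounded, so $\cT$ may be replaced by $1+\cT$ on the left. This gives the first statement. The second follows from part (ii) at $K$ and part (i), because the spaces $\Hyp_{d'}^{-K'}$ with $K'\ge K_0$ have a common $\delta$.\qed

\subsection{Proof of Proposition~\ref{prop:euclid}}

Here constants may depend on $d$. Let $x_1,\dots,x_n\in\mathbb R^d$ have loss $\ell$, and let $n_v$ count the points in the unit cube indexed by $v\in\mathbb Z^d$. By \eqref{eq:basic}, $\av{\|x_i-x_j\|}\le\ell+C$ and $\sum_vn_v^2\le C(1+\ell)m$.

Put $z_i=(x_i,1)$ in the upper half-space model of $\Hyp_{d+1}^{-K}$, with $2/\sqrt K=d+1$. Then
\[
\Theta_{ij}=(d+1)\operatorname{asinh}(\|x_i-x_j\|/2)=(d+1)\log(1+\|x_i-x_j\|)+O(1).
\]
Jensen's inequality gives $\av\Theta\le C\log(2+\ell)$. Moreover,
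\[
2mM\le C\sum_{v,v'}\frac{n_vn_{v'}}{(1+\|v-v'\|)^{d+1}}\le C\sum_vn_v^2\le C(1+\ell)m .
\]
Lemma~\ref{lem:code} yields $\cT\le C\log(2+\ell)$, which is the claim.\qed

\subsection{Proof of Proposition~\ref{prop:random}}

Consider the finite tree formed by all prefixes of the words in a layout. If one of its vertices holds no node and has exactly one child, move the subtree of that child up by one generation. This preserves the collisions and increases no distance. So it suffices to consider \emph{reduced} layouts, in which every vertex holds a node or has two children. Their trees have fewer than $2n$ vertices, so there are at most $4^{2n}(2n)^n$ reduced layouts.

Let $\varepsilon=1/\log(1/p)$. For a fixed layout put $q_{ij}=\varepsilon^2e^{-(1+\varepsilon)L_{ij}}$. By independence,
\[
\E\prod_{i<j}(q_{ij}/p)^{A_{ij}}\le\prod_{i<j}(1+q_{ij})\le\exp\sum_{i<j}q_{ij}.
\]
By Markov's inequality and a union bound, outside an event of probability $e^{-n}$ all reduced layouts satisfy
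\[
\sum_{i<j}A_{ij}\log(q_{ij}/p)\le\sum_{i<j}q_{ij}+n\log n+Cn .
\]
If the layout is also admissible, Lemma~\ref{lem:haag} gives $\sum_{i<j}q_{ij}\le Cm$. Dividing by $m$,
\[
(1+\varepsilon)\cT\ge\log(1/p)-(n/m)\log n-2\log\log(1/p)-C .
\]
The right side is at most $1/\varepsilon$, so dividing it by $1+\varepsilon$ lowers it by at most one.\qed

\subsection{Proof of Theorem~\ref{thm:sat}}

Let $\psi(x)=\log(1+e^x)$. This function is increasing and $1$-Lipschitz, and $\psi((1+\varepsilon)x)\le(1+\varepsilon)\psi(x)$ for $\varepsilon\ge0$. The probabilities $\operatorname{logistic}(-x_{ij})$ have loss
\[
\frac1m\sum_{i<j}\big[A_{ij}\psi(x_{ij})+(1-A_{ij})\psi(-x_{ij})\big].
\]
The constant fit $P_{ij}=m/n^2$ has equal node effects and loss at most $\log n+2$. So we may assume $\ell\le\log n$.

Take the hierarchy of Lemma~\ref{lem:hier}, and put $x_{ij}=D_{ij}+\alpha_i+\alpha_j$. Since $D\ge\Theta$, the array $x$ has loss at most $\ell+C\log\log n$. Let $\varepsilon=1/\log n$. Multiply all $r_i$ and $\tau_{ij}$ by $1+\varepsilon$, and apply Lemma~\ref{lem:real} in $X'$, where $\theta=1$. Call the resulting distances $\Theta'_{ij}$. The variables $y_{ij}=D_{ij}-\Theta'_{ij}/(1+\varepsilon)$ satisfy $y_{ij}\ge-C$ and $\E e^{y_{ij}}\le e^b$, with $b=\log(C/\varepsilon)$.

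Set $\alpha_i'=(1+\varepsilon)(\alpha_i+b/2)$, so that
\[
\Theta'_{ij}+\alpha'_i+\alpha'_j=(1+\varepsilon)(x_{ij}-y_{ij}+b).
\]
For the edge terms, $\psi(x_{ij}-y_{ij}+b)\le\psi(x_{ij})+b+C$. For the non-edge terms, Jensen's inequality gives
\[
\E\psi(-x_{ij}+y_{ij}-b)\le\log\big(1+e^{-x_{ij}}\,\E e^{y_{ij}-b}\big)\le\psi(-x_{ij}).
\]
The new fit thus has expected loss at most $(1+\varepsilon)(\ell+C\log\log n)\le\ell+C\log\log n$.\qed

\subsection{Proof of Theorem~\ref{thm:int}}

\emph{Upper bound.} Let $(\pi,s)$ attain $\Gamma_\theta$. Put $N=\lceil e^s\rceil$ and $J=\lceil\log_2n\rceil$, and draw $U$ uniformly from $\{0,\dots,N2^J-1\}$. For $t=0,\dots,J$, group the nodes by the value of $\lfloor(\pi(i)+U)/(N2^t)\rfloor$. Let $b_{ij}$ be the first $t$ at which $i$ and $j$ are in the same group, or $J+1$ if there is none. For $t\le J$ we have $\Pr(b_{ij}>t)\le|\pi(i)-\pi(j)|/(N2^t)$. So we can fix $U$ with
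\[
\av b\log2\le\av{(G-s)_+}+C .
\]
For each $i$ and $t$, at most $N2^t$ nodes $j$ have $b_{ij}\le t$.

Let $\varepsilon=1/\log n$, $\beta=\theta/(1+\varepsilon)$ and $\gamma=(1+\varepsilon)/\beta$. Apply Lemma~\ref{lem:real} to the hierarchy with $r_i=\gamma a(J+1)$ and $\tau_{ij}=\gamma a(J+1-b_{ij})$, for which $D_{ij}=\gamma b_{ij}\log2$. Then
\[
\E\sum_{i<j}e^{-\Theta_{ij}}\le\frac C\varepsilon\sum_{i<j}2^{-(1+\varepsilon)b_{ij}}\le C\varepsilon^{-2}e^sm .
\]
Take $R=-s-2\log(1/\varepsilon)$. Since $\psi(x)\le e^x$, the non-edge part of the loss has expectation at most $C$. The edge part is at most $\av\Theta-R+\log2$. As $G\le\log n$, this is at most $s+\av{(G-s)_+}/\theta+C\log\log n$.

\emph{Lower bound.} Take a fit with loss $\ell$ and intercept $R\le\log^2n$. Since $\Gamma_\theta\le\log n$, we may assume $\ell\le\log n$. Put $s=(-R)_+$, so that $(\Theta_{ij}-R)_+=s+(\Theta_{ij}-R_+)_+$. We build an ordering in three steps.

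\emph{Step 1: consequences of the loss.} Take the hierarchy of Lemma~\ref{lem:hier}, and let $u_{ij}=\lceil(D_{ij}-R_+)_+\rceil+1$. Since $\psi(x)\ge x_+$, the edge terms give
\begin{equation}\label{eq:u}
s+\av u\le\ell+C\log\log n,\qquad\av\Theta\le\av D\le C\log^2n .
\end{equation}
For the non-edge terms use $\psi(-x)\ge e^{-x_+}/2$. Adding the edges and the diagonal, we get
\[
\sum_{i,k}e^{-(\Theta_{ik}-R_+)_+}\le Ce^sm\log n.
\]
Let $n_i(u)=\#\{k:|r_k-r_i|\le1,\ \Theta_{ik}\le R_++u\}$. Then, for all $u\ge0$,
\begin{equation}\label{eq:ni}
\sum_in_i(u)\le Ce^{s+\theta u}\,m\log n .
\end{equation}
This is immediate if $\theta=1$, and it follows from Lemma~\ref{lem:count} if $\theta=h/2$.

\emph{Step 2: the ordering.} Call $l_i=\lfloor r_i\rfloor$ the level of node $i$. Divide the levels into slabs of $H=\lceil\log^3n\rceil$ consecutive integers, with a uniform random shift. An edge joins different slabs with probability at most $(\Theta_{ij}+1)/H$. By \eqref{eq:u}, we can fix a shift for which such edges form a fraction at most $C/\log n$. They contribute at most $C$ to $\av{(G-s)_+}$ under any ordering. Order the nodes slab by slab, in such a way that every cluster meets every slab in an interval. This is possible because the clusters are nested.

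For integers $0\le v\le l_i$, let $S_i(v)$ be the intersection of the slab of $i$ with the $(l_i-v)$-cluster of $i$. Let $S_i'(v)$ be the set of its members of level $l_i$. For each $v$,
\begin{equation}\label{eq:S}
\sum_{i:\,l_i\ge v}\frac{|S_i(v)|}{|S'_i(v)|}\le Hn .
\end{equation}
Indeed, the nodes of one level contribute the total size of a family of disjoint subsets of their slab, and each slab has $H$ levels.

\emph{Step 3: the gaps.} Define
\[
f_i=1+\sum_{v=0}^{l_i}\frac{|S_i(v)|}{(1+v)^2|S'_i(v)|}+\sum_{u=0}^\infty\frac{e^{-s-\theta u}\,n_i(u)}{(1+u)^2}.
\]
By \eqref{eq:ni} and \eqref{eq:S}, $\sum_if_i\le Cm\log^3n$. Jensen's inequality, applied to $f_i/k_i$ over the nodes with $k_i>0$, gives
\begin{equation}\label{eq:f}
\frac1{2m}\sum_ik_i\log f_i\le\log\frac{\sum_if_i}{2m}+\frac1{2m}\sum_ik_i\log k_i\le Ce_n .
\end{equation}

Consider an edge $ij$ inside a slab, labeled so that $r_i\le r_j$. Put $v=l_i-\tau_{ij}$, which is an integer in $[0,l_i]$ and is at most $D_{ij}$. Both ends lie in the interval $S_i(v)$, so $|\pi(i)-\pi(j)|\le|S_i(v)|$. Every $k\in S'_i(v)$ has
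\[
\Theta_{ik}\le r_i+r_k-2\tau_{ij}\le D_{ij}+1\le R_++u_{ij}.
\]
Hence $|S'_i(v)|\le n_i(u_{ij})$. The definition of $f_i$, together with $u_{ij}\le D_{ij}+2$, now gives
\[
G_{ij}\le s+\theta u_{ij}+2\log f_i+4\log(3+D_{ij}).
\]
Average over the edges, using $f_i\ge1$, \eqref{eq:f}, and Jensen's inequality with \eqref{eq:u}. This yields $\av{(G-s)_+}\le\theta\av u+Ce_n$. Therefore $\Gamma_\theta\le s+\av u+Ce_n\le\ell+Ce_n$.\qed

\subsection{Proof of Corollary~\ref{cor:int}}

Theorem~\ref{thm:int} gives $\Gamma_{\hat\theta}\le\Gamma_1+Ce_n$. For a pair $(\pi,s)$ that attains $\Gamma_{\hat\theta}$,
\[
\Gamma_{\hat\theta}=\av G+(1/\hat\theta-1)\av{(G-s)_+}+\av{(s-G)_+}\ge\av G+(1-\hat\theta)\av{|G-s|}.
\]
Since $\av G\ge\Gamma_1$, part (i) follows.

In part (ii), the random edges form a fraction $f+o_p(1)$ of all edges, where $f=c/(1+c)$. The maximum degree is $O_p(\log n)$, so $e_n=O_p(\log\log n)$. The ring ordering shows that $\Gamma_1\le(f+o_p(1))\log n$.

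Fix $\eta>0$ and an ordering. At most $n^{2-\eta}$ pairs have gap at most $n^{1-\eta}$. The probability that $\eta nk$ or more of them are random edges is at most $(2ec\,n^{-\eta}/\eta)^{\eta nk}=o(1/n!)$. So, with probability tending to one, every ordering has $G\ge(1-\eta)\log n$ on a fraction at least $f-2\eta$ of the edges. As $\eta$ is arbitrary,
\[
\Gamma_{\hat\theta}\ge\big(\min\{1,f/\hat\theta\}-o_p(1)\big)\log n.
\]
Thus $\min\{1,f/\hat\theta\}\le f+o_p(1)$. Since $0<f<1$, this forces $\hat\theta\to1$ in probability.\qed

\end{document}
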